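\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wick}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical Points and the Trispectrum]{A Short Proof of the Full Correlation between Critical Points and Trispectrum for Random Spherical Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

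\begin{abstract}
Cammarota and Marinucci showed that the number of critical points of a random spherical harmonic is fully correlated with the sample trispectrum in the high-energy limit, and hence obeys a Central Limit Theorem. We give a short proof, with a rate of convergence. The variance asymptotics of Cammarota and Wigman, on which the original argument rests, are not assumed and come out as a consequence. Two integrations by parts reduce the fourth chaos to the trispectrum, and the coefficient is read off from an elementary function of two variables.
\end{abstract}

\maketitle

\begin{itemize}
\item \textbf{AMS Classification}: 60G60, 60F05, 33C55, 42C10.

\item \textbf{Keywords and Phrases}: Random Spherical Harmonics, Critical Points, Sample Trispectrum, Wiener Chaos, Kac-Rice Formula
\end{itemize}

\section{Introduction and Main Results}

\subsection{Critical points and sample polyspectra}

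Let $\cH_\ell$ be the space of real solutions on the unit sphere $\Sph$ of
\[
\Delta f+\lambda_\ell f=0,\hspace{1cm}\lambda_\ell=\ell(\ell+1),
\]
and let $\{Y_{\ell m}\}_{|m|\le \ell}$ be an $L^2$-orthonormal basis of it. The random spherical harmonic of degree $\ell$ is
\[
f_\ell(x)=\sqrt{\frac{4\pi}{2\ell+1}}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m}(x),
\]
where $a=(a_{\ell m})_m$ is a standard Gaussian vector. Its covariance function is $\E[f_\ell(x)f_\ell(y)]=P_\ell(\langle x,y\rangle)$, with $P_\ell$ the Legendre polynomial, so its law is invariant under rotations and reflections.

Our subject is the random variable
\[
\cN^c_\ell=\#\{x\in\Sph:\nabla f_\ell(x)=0\}.
\]
Its mean is $\frac{2}{\sqrt3}\lambda_\ell+O(1)$ (see \cite{Nic}, \cite{CMW}), and Cammarota and Wigman \cite{CW} found that
\begin{equation}\label{varN}
\Var(\cN^c_\ell)=\frac{\ell^2\log\ell}{27\pi^2}+O(\ell^2).
\end{equation}
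Let $H_q$ be the Hermite polynomials, defined by $e^{ts-s^2/2}=\sum_q H_q(t)s^q/q!$. The sample polyspectra are the integrals
\[
h_{\ell;q}=\int_{\Sph}H_q(f_\ell(x))\,dx,
\]
and $h_{\ell;4}$ is called the sample trispectrum. It is centred, and Hilb's formula for $P_\ell$ gives (see \cite{MW}, \cite{MRW})
\begin{equation}\label{varh}
\Var(h_{\ell;4})=4!\,8\pi^2\int_0^\pi P_\ell(\cos\theta)^4\sin\theta\,d\theta=\frac{576\log\ell}{\ell^2}+O(\ell^{-2}).
\end{equation}

\subsection{Main results}

Following \cite{CM}, put
\[
\cA_\ell=-\frac{\lambda_\ell}{72\sqrt3\,\pi}\,h_{\ell;4},\qquad\text{so that}\qquad \Var(\cA_\ell)=\frac{\ell^2\log\ell}{27\pi^2}+O(\ell^2).
\]
We write $\|X\|$ for the norm in $L^2(\Omega)$, $\widetilde X=(X-\E X)/\sqrt{\Var (X)}$ for the standardized variable, and $\rho$ for the correlation coefficient.

\begin{theorem}\label{main}
As $\ell\to\infty$,
\begin{equation}\label{mainest}
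\Var(\cN^c_\ell-\cA_\ell)=O(\ell^2).
\end{equation}
Consequently
\[
\rho(\cN^c_\ell,\cA_\ell)=1-O\Big(\frac1{\log\ell}\Big),\hspace{1cm}
\big\|\widetilde{\cN}^c_\ell-\widetilde{\cA}_\ell\big\|=O\Big(\frac1{\sqrt{\log\ell}}\Big).
\]
\end{theorem}

In particular $\rho(\cN^c_\ell,\cA_\ell)\to1$ and $\widetilde{\cN}^c_\ell=\widetilde{\cA}_\ell+o_p(1)$, which is the main theorem of Cammarota and Marinucci \cite[Theorem 1.1]{CM}. The Central Limit Theorem follows in the same way as in their paper. Let $d_W(X,Y)$ be the Wasserstein distance, that is, the supremum of $|\E\psi(X)-\E\psi(Y)|$ over $1$-Lipschitz functions $\psi$.

\begin{theorem}\label{clt}
If $Z$ is a standard Gaussian variable, then $d_W(\widetilde{\cN}^c_\ell,Z)=O(1/\sqrt{\log\ell})$ as $\ell\to\infty$.
\end{theorem}

\begin{proof}
The fourth cumulant estimate of \cite{MW} gives $d_W(\widetilde h_{\ell;4},Z)=O(1/\log\ell)$; see also \cite{MRW}. Since $\widetilde\cA_\ell=-\widetilde h_{\ell;4}$ and $Z$ is symmetric, the same holds for $\widetilde\cA_\ell$. It remains to use $d_W(\widetilde{\cN}^c_\ell,\widetilde\cA_\ell)\le\|\widetilde{\cN}^c_\ell-\widetilde{\cA}_\ell\|$ and Theorem \ref{main}.
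\end{proof}

\begin{remark}
The proof of Theorem \ref{main} quotes only the Kac-Rice formula, standard facts on Wick products, a classical upper bound for Jacobi polynomials, and \eqref{varh}. It does not use \eqref{varN}, which is recovered in Remark \ref{remvar}.
\end{remark}

\subsection{Discussion: comparison with earlier work}

Marinucci, Rossi and Wigman \cite{MRW} proved that the centred nodal length of $f_\ell$ is asymptotically a negative multiple of $h_{\ell;4}$. Together with Theorem \ref{main}, this shows that the correlation between nodal length and number of critical points tends to one, as observed in \cite{CM}.

The proof in \cite{CM} computes $\Cov(\cN^c_\ell,h_{\ell;4})$ and compares it with the two variances. It needs formula \eqref{varN}, which \cite{CW} obtains from a long expansion of the two-point Kac-Rice function, and the $L^2$ convergence of a regularized Kac-Rice integral, from \cite{CM20}. The covariance is then expanded in Hermite polynomials of five variables. The terms are treated case by case through oscillatory asymptotics for derivatives of $P_\ell$, and the three leading ones require separate Gaussian integrals.

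We estimate the difference $\cN^c_\ell-\cA_\ell$ directly, and three things become simpler.

\begin{enumerate}[i)]
\item All chaos components are Taylor terms of one function, the mean number of critical points of $f_\ell+g$ for deterministic $g\in\cH_\ell$. No regularization is needed, and the constant in $\cA_\ell$ comes from the explicit function \eqref{mst}.

\item Derivatives across the geodesic joining two points decorrelate faster than derivatives along it. In the fourth chaos we may therefore discard every frame-independent expression whose monomials all contain such a derivative. What is left is turned into the trispectrum by two integrations by parts, with no asymptotic evaluation of integrals.

\item The higher chaoses only have to be bounded from above, and crude estimates are enough.
\end{enumerate}

Several of the tools are borrowed. Chaos expansions for level functionals were developed by Kratz and Le\'on \cite{KL}, among others, and the link between chaos components and shifted means is Stroock's formula \cite{Str}. The vanishing of the second chaos was proved in \cite{CM20}; that it follows from scale invariance is also known, see \cite[Section 3.6]{SO}. Green's identity is a familiar way to simplify second chaoses (see \cite{Vid}), and Stecconi and Todino \cite{ST} integrate by parts in the fourth chaos of the nodal volume. Our bound on the higher chaoses combines the inequality of Arcones \cite{Arc} with the separation of near and distant points used in \cite{EL} and \cite{NPR}. The local estimate in Lemma \ref{local} is a version of a standard argument, compare \cite{EF} and \cite{CMW}. The work closest in aim is that of Gass \cite{Gass}. For Euclidean random waves, he obtains the variance asymptotics and the Central Limit Theorem for critical points from a spectral analysis of the chaoses, and so also avoids the traditional variance computation.

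\subsection{Plan of the paper}

Section \ref{chaos} derives the chaos expansion. Section \ref{proof} reduces the fourth chaos to the trispectrum and proves Theorem \ref{main}. It relies on the value of one coefficient, found in Section \ref{coeff}, and on a bound for the higher chaoses, given in Section \ref{higher}. Appendix \ref{app} contains two lemmas, one for distant points and one for nearby points.

From now on $\ell$ is large, and we write $f$, $\lambda$, $\cN$ for $f_\ell$, $\lambda_\ell$, $\cN^c_\ell$. The number of critical points of $f$ in a Borel set $B$ is $\cN(B)$, and $|B|$ is the area of $B$. The letters $c,C$ denote positive constants that do not depend on $\ell$.

\section{Shifted Kac-Rice Formula and the Chaos Expansion}\label{chaos}

For $g\in\cH_\ell$, let $g_i$ and $g_{ij}$ be the components of the gradient and of the covariant Hessian in an orthonormal frame $(e_1,e_2)$ at $x$. Since $g_{11}+g_{22}=-\lambda g$, they are all determined by the vector
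\[
J_g(x)=\Big(g,\ \frac{g_1}{\sqrt{\lambda/2}},\ \frac{g_2}{\sqrt{\lambda/2}},\ \frac{g_{11}-g_{22}}{\lambda\sqrt{\kappa/2}},\ \frac{2g_{12}}{\lambda\sqrt{\kappa/2}}\Big),\hspace{1cm}\kappa=1-\frac2\lambda .
\]
\emph{The vector $J(x):=J_f(x)$ is standard Gaussian in $\R^5$.} Indeed, turning the frame by an angle $\varphi$ fixes the first coordinate and turns the next two pairs by $\varphi$ and $2\varphi$. By isotropy, the covariance matrix is therefore diagonal and constant on each pair. Differentiating $P_\ell(\cos\theta)$ at $\theta=0$ gives $\E f_1^2=\lambda/2$ and $\E f_{11}^2=\lambda(3\lambda-2)/8$. Finally, $2f_{11}=-\lambda f+(f_{11}-f_{22})$ gives $\E(f_{11}-f_{22})^2=\lambda^2\kappa/2$.

We use three quadratic forms in $z=(z_0,\dots,z_4)\in\R^5$:
\[
u=z_0^2,\hspace{1cm} v=\tfrac12(z_1^2+z_2^2),\hspace{1cm} w=\tfrac\kappa2(z_3^2+z_4^2).
\]
At $z=J_g(x)$ their values do not depend on the frame, because
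\begin{equation}\label{uvw}
u=g^2,\hspace{1cm} v=\frac{|\nabla g|^2}{\lambda},\hspace{1cm} u-w=\frac{4(g_{11}g_{22}-g_{12}^2)}{\lambda^2}.
\end{equation}
With $\zeta$ a standard Gaussian vector in $\R^5$, set
\[
G(z)=\E\,|u(\zeta+z)-w(\zeta+z)|,\hspace{1cm}\Phi(z)=e^{-v(z)}G(z).
\]

We recall the Kac-Rice formula \cite[Theorems 6.2, 6.3 and Proposition 6.5]{AW}. Let $\phi$ be a smooth Gaussian field, not necessarily centred, and let $k\in\{1,2\}$. Suppose that $(\nabla\phi(x_i))_{i\le k}$ has a density $p_{x_1,\dots,x_k}$ for all distinct $x_1,\dots,x_k$ in an open set containing $B$. Then the $k$th factorial moment of the number of critical points in $B$ equals
\begin{equation}\label{KR}
\int_{B^k}p_{x_1,\dots,x_k}(0)\;\E\Big[\prod_{i\le k}|\det\nabla^2\phi(x_i)|\ \Big|\ \nabla\phi(x_i)=0,\ i\le k\Big]\,dx_1\cdots dx_k .
\end{equation}
Take $k=1$ and $\phi=f+g$, where $g\in\cH_\ell$ is deterministic. The gradient at $x$ is independent of the Hessian at $x$, and its density at zero is $(\pi\lambda)^{-1}e^{-v(J_g(x))}$. By \eqref{uvw},
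\begin{equation}\label{shift}
\E\,\#\{x\in B:\nabla(f+g)(x)=0\}=\frac{\lambda}{4\pi}\int_B\Phi(J_g(x))\,dx .
\end{equation}

The $q$th Wiener chaos is spanned by the products $H_\nu(a)=\prod_mH_{\nu_m}(a_{\ell m})$ with $|\nu|=q$. We denote by $X[q]$ the orthogonal projection onto it of a square integrable variable $X=X(a)$. When $X$ is a homogeneous polynomial of degree $q$ in $a$, we write $\wick{X}$ for $X[q]$. On a monomial in independent standard Gaussian variables, this operation replaces each power by the Hermite polynomial of the same degree; for instance $\wick{f(x)^4}=H_4(f(x))$. For linear forms $\xi_i,\eta_i$ in $a$ we have Wick's formula
\begin{equation}\label{wickf}
\E\big[\wick{\xi_1\cdots\xi_q}\ \wick{\eta_1\cdots\eta_q}\big]=\sum_{\sigma\in S_q}\prod_{i=1}^q\E[\xi_i\eta_{\sigma(i)}];
\end{equation}
see \cite[Chapter 3]{Jan} for these facts. For deterministic $b$, the generating function of the Hermite polynomials gives
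\begin{equation}\label{stroock}
\E X(a+b)=\E\big[X(a)e^{\langle a,b\rangle-|b|^2/2}\big]=\sum_\nu\frac{\E[X(a)H_\nu(a)]}{\nu!}\,b^\nu .
\end{equation}
Thus $b\mapsto\E X(a+b)$ is entire, and \emph{if $p_q$ is its Taylor term of degree $q$ at the origin, then $X[q]=\wick{p_q(a)}$}.

In particular $G$ and $\Phi$ are entire; let $G_q$ and $\Phi_q$ be their Taylor terms of degree $q$. Both functions are invariant under orthogonal maps of each of the blocks $z_0$, $(z_1,z_2)$, $(z_3,z_4)$, and $G$ does not involve $(z_1,z_2)$. Hence $\Phi_q$ is a polynomial in $u,v,w$, $G_q$ is a polynomial in $u,w$, and both vanish for odd $q$.

\begin{proposition}\label{expansion}
For every Borel set $B$, the variable $\cN(B)$ is square integrable and
\[
\cN(B)[q]=\frac\lambda{4\pi}\int_BF_q(x)\,dx,\hspace{1cm}F_q(x):=\wick{\Phi_q(J(x))}\,.
\]
Moreover $\cN[q]=0$ for odd $q$ and for $q=2$.
\end{proposition}

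\begin{proof}
Square integrability follows from Lemma \ref{local}. Since $J_g(x)$ is linear in $g$, the Taylor term of degree $q$ of \eqref{shift} is $\frac{\lambda}{4\pi}\int_B\Phi_q(J_g(x))\,dx$, and \eqref{stroock} gives the formula. It vanishes for odd $q$.

For $q=2$ and $B=\Sph$, the Taylor term is a rotation invariant quadratic form on $\cH_\ell$. As $\cH_\ell$ is irreducible, $\cN[2]$ is a multiple of $|a|^2-(2\ell+1)$. But $\cN$ is a function of $a/|a|$, which is independent of $|a|$. Therefore $\|\cN[2]\|^2=\E[\cN\cdot\cN[2]]=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We call $f$, $\lambda^{-1/2}f_i$ and $\lambda^{-1}f_{ij}$ the \emph{normalized derivatives} of $f$; their variances are bounded. A \emph{quartic density} is a homogeneous polynomial of degree four in the normalized derivatives at $x$, with coefficients that are constant in $x$ and bounded in $\ell$, whose value does not depend on the frame. It is \emph{transversal} if it can be written so that every monomial has a factor carrying the index $2$.

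\begin{lemma}\label{transversal}
If $r$ and $p$ are quartic densities and $r$ is transversal, then
\[
\E\Big[\int_{\Sph}\wick{r(x)}\,dx\int_{\Sph}\wick{p(y)}\,dy\Big]=O(\ell^{-2}).
\]
\end{lemma}

\begin{proof}
Let $x,y$ be at distance $\theta$. By \eqref{wickf}, $\E[\wick{r(x)}\,\wick{p(y)}]$ is a finite sum of products of four covariances of normalized derivatives, so it is $O(1)$. If $\ell\sin\theta\ge1$, we are free to compute it in frames with $e_1$ tangent to the great circle through $x$ and $y$. By Lemma \ref{decay}, each of the four covariances is then $O((\ell\sin\theta)^{-1/2})$, and at least one is $O((\ell\sin\theta)^{-3/2})$. The product is $O((\ell\sin\theta)^{-3})$, and the lemma follows from
\begin{equation}\label{integral}
\int_0^\pi\min\{1,(\ell\sin\theta)^{-3}\}\sin\theta\,d\theta=O(\ell^{-2}).\qedhere
\end{equation}
\end{proof}

We turn to the fourth chaos. Write
\begin{equation}\label{G24}
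G_2=\alpha_1u+\alpha_2w,\hspace{1cm}G_4=\beta_1u^2+\beta_2uw+\beta_3w^2 .
\end{equation}
These coefficients and $G_0$ are bounded in $\ell$, by Proposition \ref{coefficient}. Multiplying the series of $e^{-v}$ and $G$, we get
\[
\Phi_4=\tfrac12G_0\,v^2-(\alpha_1u+\alpha_2w)\,v+\beta_1u^2+\beta_2uw+\beta_3w^2 .
\]
In the rest of this section $u,v,w$ are evaluated at $J(x)$. By \eqref{uvw}, the product of $u-w$ with any of $u,v,w$ is a transversal density. So, up to a transversal density, we may replace $w$ by $u$ in $\Phi_4$, and only $u^2$, $uv$ and $v^2$ remain.

Next, the density
\[
r_0=\lambda^{-2}f\,\big(|\nabla f|^2\Delta f-\nabla^2f(\nabla f,\nabla f)\big)=\lambda^{-2}f\,\big(f_{11}f_2^2-2f_{12}f_1f_2+f_{22}f_1^2\big)
\]
is also transversal. From $\Delta f=-\lambda f$ we obtain
\[
\dv(f^3\nabla f)=\lambda\,(3uv-u^2),\hspace{1cm}\dv(f|\nabla f|^2\nabla f)=\lambda^2\,(v^2-3uv-2r_0).
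\]
Integrating over the sphere gives
\[
\int_{\Sph}uv\,dx=\frac13\int_{\Sph}u^2\,dx,\hspace{1cm}\int_{\Sph}v^2\,dx=\int_{\Sph}u^2\,dx+2\int_{\Sph}r_0\,dx .
\]
Hence there is a transversal density $r$ such that
\[
\int_{\Sph}\Phi_4(J(x))\,dx=k_\ell\int_{\Sph}f(x)^4\,dx+\int_{\Sph}r(x)\,dx,
\]
where
\begin{equation}\label{kl}
k_\ell=\frac{G_0}2-\frac{\alpha_1+\alpha_2}3+\beta_1+\beta_2+\beta_3 .
\end{equation}
Proposition \ref{coefficient} shows that $k_\ell=-1/(18\sqrt3)+O(\ell^{-2})$. We project the last identity onto the fourth chaos and multiply by $\lambda/(4\pi)$. By Proposition \ref{expansion}, the result is
\begin{equation}\label{fourth}
\cN[4]=\cA_\ell+O(1)\,h_{\ell;4}+\frac\lambda{4\pi}\int_{\Sph}\wick{r(x)}\,dx,
\end{equation}
where the factor $O(1)$ is deterministic. Lemma \ref{transversal} with $p=r$, together with \eqref{varh}, now gives $\|\cN[4]-\cA_\ell\|=O(\ell)$.

By Proposition \ref{expansion} again,
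\[
\cN-\E\cN-\cA_\ell=(\cN[4]-\cA_\ell)+\sum_{q\ge6}\cN[q],
\]
and the last sum has norm $O(\ell)$ by Proposition \ref{tail}. This proves \eqref{mainest}. Since $\|\cA_\ell\|$ is of order $\ell\sqrt{\log\ell}$, it follows that
\[
\|\widetilde\cN-\widetilde\cA_\ell\|\le\frac{2\,\|\cN-\E\cN-\cA_\ell\|}{\|\cA_\ell\|}=O\Big(\frac1{\sqrt{\log\ell}}\Big).
\]
Finally $1-\rho(\cN,\cA_\ell)=\frac12\|\widetilde\cN-\widetilde\cA_\ell\|^2$, and the theorem is proved. \qed

\begin{remark}\label{remvar}
Formula \eqref{fourth} and Lemma \ref{transversal} with $p=f^4$ give $\Cov(\cN-\cA_\ell,\cA_\ell)=O(\ell^2)$. With \eqref{mainest}, this yields $\Var(\cN)=\Var(\cA_\ell)+O(\ell^2)$, which is \eqref{varN} with the same error term. Conversely, if \eqref{varN} is taken as known, as it is in \cite{CM}, then Section \ref{higher} and Lemma \ref{local} can be omitted. Indeed, the same estimates give $\Var(\cN[4])=\Var(\cA_\ell)+O(\ell^2)$, which leaves only $O(\ell^2)$ for all the other chaoses.
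\end{remark}

\section{Evaluation of the Coefficient $k_\ell$}\label{coeff}

\begin{proposition}\label{coefficient}
The constant $G_0$ and the coefficients in \eqref{G24} are bounded in $\ell$, and
\[
k_\ell=-\frac1{18\sqrt3}+O(\ell^{-2}).
\]
\end{proposition}

\begin{proof}
Let $\xi$ be standard Gaussian and let $\eta$ be an independent exponential variable of mean one. For $y\ge0$ we have $\E(\eta-y)_+=e^{-y}$. So, for $s,t>0$,
\begin{equation}\label{mst}
m(s,t):=\E|s\xi^2-t\eta|=s-t+2t\,\E e^{-s\xi^2/t}=s-t+\frac{2t^{3/2}}{\sqrt{2s+t}} .
\end{equation}
Let $\zeta'$ be independent of $\zeta$, with independent centred Gaussian coordinates of variances $s,0,0,t/\kappa,t/\kappa$. The pair $(u,w)$ has the law of $(s\xi^2,t\eta)$ at $\zeta'$, and the law of $((1+s)\xi^2,(\kappa+t)\eta)$ at $\zeta+\zeta'$. As $G$ is smooth, even and of quadratic growth, $G-G_0-G_2-G_4=O(|z|^6)$ on all of $\R^5$. Therefore, as $s,t\downarrow0$,
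\[
m(1+s,\kappa+t)=\E G(\zeta')=G_0+\alpha_1s+\alpha_2t+3\beta_1s^2+\beta_2st+2\beta_3t^2+O((s+t)^3).
\]
This identifies $G_0,\alpha_1,\alpha_2,\beta_1,\beta_2,\beta_3$ with the values at $(1,\kappa)$ of
\[
m,\quad m_s,\quad m_t,\quad \tfrac16m_{ss},\quad m_{st},\quad \tfrac14m_{tt}.
\]
They differ by $O(\ell^{-2})$ from the values at $(1,1)$. At that point $m=2/\sqrt3$ and $m_{ss}=6\cdot3^{-5/2}=m/3$. Since $m$ is homogeneous of degree one, we also have $m_s+m_t=m$ and $m_{ss}=-m_{st}=m_{tt}$ there. Substituting in \eqref{kl},
\[
k_\ell=\frac2{\sqrt3}\Big[\frac12-\frac13+\frac13\Big(\frac16-1+\frac14\Big)\Big]+O(\ell^{-2})=-\frac1{18\sqrt3}+O(\ell^{-2}).\qedhere
\]
\end{proof}

\section{Terms of Order Six and Higher}\label{higher}

For a Borel set $B$, let $T(B)=\sum_{q\ge6}\cN(B)[q]$. The following bound is announced without proof in \cite[Section 3]{CM}.

\begin{proposition}\label{tail}
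As $\ell\to\infty$, $\|T(\Sph)\|^2=O(\ell^2)$.
\end{proposition}

\begin{proof}
We first bound $\|F_q(x)\|$. Since $v$ and $G$ involve different coordinates of $J(x)$,
\[
F_q(x)=\sum_{0\le j\le q/2}\frac{(-1)^j}{j!}\,\wick{v^j}\ \wick{G_{q-2j}}\,,
\]
where the terms are orthogonal and the two factors in each term are independent. The variable $v$ is exponential of mean one, so $\|\wick{v^j}\|^2\le\E v^{2j}=(2j)!\le4^jj!^2$. By \eqref{stroock}, the $\wick{G_k}$ are the chaos components of $|u-w|$. Hence $\|F_q(x)\|^2\le2^q\,\E(u-w)^2\le C2^q$.

Now let $x,y$ be at distance $\theta$, and let $R=\E[J(x)J(y)^T]$. Write $\Phi_q(z)=\langle\tau,z^{\otimes q}\rangle$ with $\tau$ a symmetric tensor. By \eqref{wickf}, $\|F_q(x)\|^2=q!\,|\tau|^2$ and
\[
|\E[F_q(x)F_q(y)]|=q!\,|\langle\tau,R^{\otimes q}\tau\rangle|\le C\,(2\|R\|_{\rm op})^q .
\]
Lemma \ref{decay} gives $\|R\|_{\rm op}\le C(\ell\sin\theta)^{-1/2}$ for $\ell\sin\theta\ge1$. Summing the geometric series, we find a constant $K\ge1$ such that
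\begin{equation}\label{far}
\sum_{q\ge6}|\E[F_q(x)F_q(y)]|\le C(\ell\sin\theta)^{-3}\qquad\text{whenever }\ell\sin\theta\ge K .
\end{equation}

Let $B$ be the cap with centre $o$ and radius $1/\ell$, and let $U=\{y:\ell\sin d(o,y)<K+1\}$. By isotropy $\E[F_q(x)\,\cN[q]]$ does not depend on $x$, so
\[
\frac{|B|}{4\pi}\,\|T(\Sph)\|^2=\E[T(B)T(\Sph)]=\E[T(B)T(U)]+\E[T(B)T(\Sph\setminus U)].
\]
The set $U$ lies in two caps of radius $O(1/\ell)$. Thus the first term on the right is at most $\|\cN(B)\|\,\|\cN(U)\|=O(1)$, by Lemma \ref{local}. For $x\in B$ and $y\notin U$ we have $\ell\sin d(x,y)\ge K$. By Proposition \ref{expansion}, \eqref{far} and \eqref{integral}, the second term is then $O(\lambda^2|B|\,\ell^{-2})=O(1)$. Since $|B|\ge c\ell^{-2}$, the result follows.
\end{proof}

\appendix

\section{Two Auxiliary Lemmas}\label{app}

\subsection{Distant points}

The derivative $P_\ell^{(k)}$ equals $\frac{(\ell+k)!}{2^k\ell!}$ times the Jacobi polynomial $P^{(k,k)}_{\ell-k}$. The classical bound \cite[Theorem 7.32.2]{Sze} therefore gives
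\begin{equation}\label{szego}
|P_\ell^{(k)}(\cos\theta)|\le C\,\ell^{k-1/2}(\sin\theta)^{-k-1/2},\hspace{1cm}0\le k\le4,\quad\ell\sin\theta\ge1 .
\end{equation}

\begin{lemma}\label{decay}
Let $x,y$ be at distance $\theta$, with $\ell\sin\theta\ge1$. At both points take $e_1$ tangent to the great circle through $x$ and $y$. Then the covariance between a normalized derivative at $x$ and one at $y$ is $O((\ell\sin\theta)^{-1/2})$. If either of them carries the index $2$, it is $O((\ell\sin\theta)^{-3/2})$.
\end{lemma}

\begin{proof}
Use normal coordinates at $x$ and at $y$, in which the covariant derivatives of order at most two at the centre are partial derivatives. Up to a factor $\lambda^{-n/2}$, the covariance is a partial derivative of some order $n\le4$ of $P_\ell(t)$ at the origin, where $t$ is the scalar product of the two variable points. At the origin, the derivatives of $t$ are bounded. Those of first order equal $\pm\sin\theta$ in the direction $e_1$ and vanish in the direction $e_2$.

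By the chain rule we get a sum of terms, each equal to $P_\ell^{(k)}(\cos\theta)$ times a product of $k\le n$ derivatives of $t$ whose orders add up to $n$. At least $2k-n$ of these factors are of first order. By \eqref{szego} the term is
\[
O\big(\ell^{k-1/2}(\sin\theta)^{-k-1/2}(\sin\theta)^{2k-n}\big)=O\big(\ell^n(\ell\sin\theta)^{k-n-1/2}\big),
\]
which proves the first claim. In the term with $k=n$ all factors are of first order, so this term vanishes when the index $2$ occurs. This proves the second claim.
\end{proof}

\subsection{Nearby points}

\begin{lemma}\label{local}
For each fixed $K>0$, every cap $B$ of radius at most $K/\ell$ satisfies $\E[\cN(B)^2]=O(1)$.
\end{lemma}

\begin{proof}
Covering $B$ by a bounded number of smaller caps, we may assume that it is open and has diameter $1/\ell$. Then $\E\cN(B)=O(1)$ by \eqref{shift} with $g=0$. It is enough to show that, for distinct $x,y\in B$, the density in \eqref{KR} with $k=2$ exists and the integrand is $O(\ell^4)$.

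Let $\gamma$ be the unit speed great circle with $\gamma(0)=x$ and $\gamma(\theta)=y$, where $0<\theta\le1/\ell$. Let $V(s)=(f_1,f_2)(\gamma(s))$ in the parallel frame with $e_1=\gamma'$, so that $V'=(f_{11},f_{12})$. The process $V$ is stationary. Its two components are independent, since reflection in the plane of $\gamma$ fixes $V_1$ and changes the sign of $V_2$. Each component is a trigonometric polynomial of degree at most $\ell$. Hence, for each $i$, there are $\sigma_k\ge0$ with
\[
\E[V_i(0)V_i(s)]=\sum_{k=0}^\ell\sigma_k\cos ks,\qquad\sum_k\sigma_k=\frac\lambda2,\qquad\sum_kk^2\sigma_k=\E f_{1i}^2\ge c\ell^4 .
\]
The variables $V_i(\theta)\pm V_i(0)$ are independent, with variances $2\sum_k\sigma_k(1\pm\cos k\theta)$. As $k\theta\le1$, these are at least $c\ell^2$ and $c\ell^4\theta^2$, respectively. So $(V(0),V(\theta))$ has a density, and
\[
p_{x,y}(0)\le C\ell^{-6}\theta^{-2}.
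\]

Now condition on $V(0)=V(\theta)=0$. By Rolle's theorem each $V_i'$ vanishes somewhere in $[0,\theta]$. Since $V'$ is a column of the Hessian, this gives
\[
|\det\nabla^2f(x)|\le C\,|\nabla^2f(x)|\int_0^\theta|V''(s)|\,ds,
\]
and likewise at $y$. The conditioning leaves the field centred and Gaussian, and does not increase variances. Thus the conditional $L^4$ norm of the Hessian is $O(\ell^2)$. That of $V''(s)$ is $O(\ell^3)$, because $\sum_kk^4\sigma_k\le\ell^4\lambda$. By H\"older's inequality the conditional expectation in \eqref{KR} is $O(\ell^{10}\theta^2)$, and its product with $p_{x,y}(0)$ is $O(\ell^4)$.
\end{proof}

\end{document}
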